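\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\refl}{ref}
\DeclareMathOperator{\Refl}{Ref}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\sgrade}{s.grade}
\DeclareMathOperator{\fld}{flat.dim}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\gd}{gl.dim}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
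\newcommand{\Om}{\Omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Auslander-type conditions detected by reflexive and torsion-free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hanihara proved that the category $\refl\La$ of reflexive modules over a Noetherian ring is quasi-abelian exactly when $\La$ satisfies the two-sided $(2,2)$-condition. We compute the maximum exact structure on $\refl\La$ for every coherent ring, and we characterize the rings, Noetherian or not, for which $\refl\La$ is semi-abelian, integral, quasi-abelian or abelian. For $m\geq2$, we show that the additive category of $m$-torsion-free modules determines the $(l,n)$-condition if and only if $l\leq m$ and $n\leq2$. It determines the two-sided condition if and only if $l,n\leq2$. We also prove a Morita theorem for $\refl\La$ which needs no Auslander-type condition.
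\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For a ring $\La$, we write $(-)^*$ for the $\La$-dual of a left or right module, and
\[ \sigma_X\colon X\longrightarrow X^{**} \]
for the evaluation map. We denote by $\refl\La$ the category of right modules $M$ such that $\sigma_M$ is bijective and both $M$ and $M^*$ are finitely generated. The words \emph{coherent} and \emph{Noetherian} always refer to both sides. Over a coherent ring, $\refl\La$ is the usual category of finitely presented reflexive modules.

The exactness properties of this category depend on the minimal injective resolution
\[ 0\to\La\to I^0\to I^1\to\cdots \]
of the right module $\La$. Following Iyama \cite{Iy1}, the \emph{$(l,n)$-condition} asks that $\fld I^i<l$ for $i<n$. The \emph{two-sided} condition asks this of both $\La$ and $\La^\op$. For Noetherian $\La$, Hanihara \cite[Theorems 1.1 and 1.3]{Ha} showed that $\refl\La$ is quasi-abelian if and only if the two-sided $(2,2)$-condition holds, and abelian if and only if the $(1,2)$-condition holds. The case of Artin algebras of global dimension two goes back to \cite{Iy2}. See \cite{BHMPT,Ot} for subsequent work on these conditions.

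Our purpose is to describe $\refl\La$ when the $(2,2)$-condition fails, and to find all pairs $(l,n)$ for which a theorem of this kind exists. The first result gives the maximum exact structure without any Auslander-type hypothesis. Here $\sgrade X\geq n$ means that $\Ext^i_\La(Y,\La)=0$ for all submodules $Y\subset X$ and all $i<n$.

\begin{Thm}[=Theorem \ref{max}]\label{imax}
Let $\La$ be a coherent ring. A sequence $L\xrightarrow{f}M\xrightarrow{g}N$ is a conflation in the maximum exact structure on $\refl\La$ if and only if $0\to L\to M\to N$ is exact and both $\Coker g$ and $\Coker f^*$ have strong grade at least $2$.
\end{Thm}

Let us call an epimorphism a \emph{$1$-epimorphism}, and a cokernel a \emph{$2$-epimorphism}. For $l,n\in\{1,2\}$, consider the following property of an additive category.
\begin{itemize}
\item[$(\mathrm{P}_{l,n})$] Kernels and cokernels exist, and every pull-back of an $l$-epimorphism is an $n$-epimorphism.
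\end{itemize}
The categories which satisfy $(\mathrm{P}_{l,n})$ together with its dual form four familiar classes \cite{Ru1,KW}.
\[
\begin{array}{c|cc}
 & n=1 & n=2\\ \hline
l=1 & \text{integral} & \text{abelian}\\
l=2 & \text{semi-abelian} & \text{quasi-abelian}
\end{array}
\]

\begin{Thm}[=Theorem \ref{four}]\label{ifour}
Let $\La$ be an arbitrary ring and let $l,n\in\{1,2\}$.
\begin{enumerate}
\item $\refl\La$ satisfies $(\mathrm{P}_{2,n})$ if and only if $\La$ is coherent and satisfies the $(2,n)$-condition.
\item $\refl\La$ satisfies $(\mathrm{P}_{l,n})$ and its dual if and only if $\La$ is coherent and satisfies the two-sided $(l,n)$-condition.
\end{enumerate}
\end{Thm}

Hanihara's two theorems correspond to the column $n=2$ of (2) for Noetherian rings.

For larger $l$ and $n$ one would like to use, in place of $\refl\La=\tf_2\La$, the category
\[ \tf_m\La=\{X\in\md\La\mid \Ext^i_{\La^\op}(\Tr X,\La)=0\text{ for }1\leq i\leq m\} \]
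of \emph{$m$-torsion-free} modules \cite{AB}. We say that a property of coherent rings is \emph{determined by $\tf_m$} if it passes from $\La$ to $\Ga$ whenever $\tf_m\La\simeq\tf_m\Ga$ as additive categories. The next theorem settles every case.

\begin{Thm}[=Theorem \ref{range}]\label{irange}
Let $m\geq2$ and $l,n\geq1$.
\begin{enumerate}
\item The $(l,n)$-condition is determined by $\tf_m$ if and only if $l\leq m$ and $n\leq2$.
\item The two-sided $(l,n)$-condition is determined by $\tf_m$ if and only if $l\leq2$ and $n\leq2$.
\end{enumerate}
\end{Thm}

In the range of (1), Proposition \ref{transfer} gives an explicit criterion on the category $\tf_m\La$. By (2), the table above cannot be enlarged. In particular, for $n\geq3$ no axioms on the additive category $\tf_n\La$ characterize the two-sided $(n,n)$-condition.

We then turn to Morita theory. The problem of characterizing $\refl\La$ among additive categories, for general $\La$, was posed in \cite[Remark 6.10]{Ha}. The terms in our answer are explained in Definition \ref{gen}; they do not involve an exact structure.

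\begin{Thm}[=Theorem \ref{Morita}]\label{iMorita}
Let $\cC$ be an essentially small additive category, and let $M\in\cC$ have a coherent endomorphism ring $\La$. Then $\cC(M,-)$ is an equivalence $\cC\to\refl\La$ if and only if $M$ is a generator-cogenerator and $\cC$ has reflexive kernels.
\end{Thm}

It yields a criterion for any two Noetherian rings to have equivalent categories of reflexive modules (Corollary \ref{refeq}), and a complete invariant in the case of Artin algebras (Theorem \ref{artin}). The latter theorem also answers \cite[Question 4.6]{Ha}.

We indicate the origin of the ideas we use. The maximum exact structure exists on any additive category \cite{Ru3}, and it is described abstractly by stable kernel-cokernel pairs in \cite{SW,Cr}; see \cite{En} for an approach through functor categories. The device of detecting strong grade by pulling back to a projective module is taken from \cite{Ha}. Theorem \ref{iMorita} is a finitely presented, additive relative of Isbell's description of the reflexive completion of a category \cite{Is,AL}.

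\section{Auslander-type conditions}
We write $\Mod\La$, $\md\La$ and $\proj\La$ for the categories of all, of finitely presented, and of finitely generated projective right modules. The symbols $\Ker$, $\Coker$ and $\im$ refer to modules or functors, never to the category $\refl\La$. If $\La$ is coherent, then $\md\La$ is abelian and $(-)^*$ preserves finite presentation. This section collects known facts in the generality we need; compare \cite{AB,AR} and \cite[Section 2]{Ha}.

\subsection{Rings}
We write $\grade X\geq n$ if $\Ext^i_\La(X,\La)=0$ for all $i<n$.

\begin{Lem}\label{sgrade}
The following are equivalent for a module $X$ over any ring.
\begin{enumerate}
\item[(i)] $\sgrade X\geq n$.
\item[(ii)] Every cyclic submodule of $X$ has grade at least $n$.
\item[(iii)] $\Hom_\La(X,I^i)=0$ for all $i<n$.
\end{enumerate}
Hence these modules are closed under submodules, quotients, extensions and sums.
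\end{Lem}
\begin{proof}
Condition (iii) passes to submodules, so (iii)$\Rightarrow$(i)$\Rightarrow$(ii). If (iii) fails, take a nonzero map $\varphi\colon X\to I^i$ with $i<n$ minimal. As $\Ker(I^i\to I^{i+1})$ is essential in $I^i$, it contains some $\varphi(x)\neq0$. Then $\varphi|_{x\La}$ is a nonzero cocycle of $\Hom_\La(x\La,I^\bullet)$, and this complex vanishes in degrees below $i$. Thus $\Ext^i_\La(x\La,\La)\neq0$.
\end{proof}

Let $\La$ be coherent, $I$ an injective module and $Y\in\md\La^\op$. A resolution of $Y$ by finitely generated projectives gives
\begin{equation}\label{tor}
\Tor^\La_i(I,Y)\simeq\Hom_\La(\Ext^i_{\La^\op}(Y,\La),I).
\end{equation}
So the $(l,n)$-condition holds if and only if $\sgrade\Ext^l_{\La^\op}(Y,\La)\geq n$ for all $Y\in\md\La^\op$. The kernel and cokernel of $\sigma_X$ are $\Ext^1_{\La^\op}(\Tr X,\La)$ and $\Ext^2_{\La^\op}(\Tr X,\La)$ \cite{AB}. Therefore
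\begin{equation}\label{ev}
\begin{aligned}
\text{the $(1,n)$-condition}&\iff\sgrade\Ker\sigma_X\geq n\text{ for all }X\in\md\La,\\
\text{the $(2,n)$-condition}&\iff\sgrade\Coker\sigma_X\geq n\text{ for all }X\in\md\La.
\end{aligned}
\end{equation}
Note that the $(l,n)$-condition becomes weaker when $l$ increases or $n$ decreases.

\begin{Lem}\label{21}
Let $\La$ be coherent and $X\in\md\La$.
\begin{enumerate}
\item If $\La$ satisfies the $(2,1)$-condition, then $(\sigma_X)^*$ is bijective, $X^{**}\in\refl\La$, and $\refl\La$ is closed under kernels in $\md\La$.
\item If $\La^\op$ satisfies the $(2,1)$-condition, then $(\Ker\sigma_X)^*=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
A submodule of a dual module embeds in a product of copies of $\La$, so it vanishes as soon as its dual does. We use this twice.

(1) By \eqref{ev} the map $(\sigma_X)^*$ is injective. Since $(\sigma_X)^*\sigma_{X^*}=1$, both factors are bijective, so $X^*$ and $X^{**}$ are reflexive. Next let $i\colon K\to M$ be the kernel of a map between reflexive modules. Then $\sigma_M^{-1}i^{**}$ has image in $K$ and gives a retraction of $\sigma_K$. Thus $\Coker\sigma_K$ is a summand of $K^{**}$ with zero dual, and it vanishes.

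(2) Take an exact sequence $0\to W\xrightarrow{i}P\to\Tr X\to0$ with $P\in\proj\La^\op$. Then $\Ker\sigma_X\simeq\Coker i^*$, so $(\Ker\sigma_X)^*\simeq\Ker i^{**}$. As $i^{**}\sigma_W$ is injective, $\Ker i^{**}$ embeds in $\Coker\sigma_W$. By \eqref{ev} it has zero dual, and it vanishes.
\end{proof}

\subsection{Additive categories}
Let $\cC$ be an essentially small additive category, and $\Mod\cC$ the category of additive functors from $\cC^\op$ to abelian groups. A functor is \emph{flat} if it is a filtered colimit of representable functors. Let $I^\bullet(C)$ be the minimal injective resolution of $\cC(-,C)$.

\begin{Def}
The category $\cC$ satisfies the \emph{$(l,n)$-condition} if $\fld I^i(C)<l$ for all $C\in\cC$ and $i<n$.
\end{Def}

Grade and strong grade in $\Mod\cC$ are defined by testing against all representable functors. Lemma \ref{sgrade} holds with the same proof, using all the $I^i(C)$ in (iii). The dual of $F\in\Mod\cC$ is the covariant functor $F^*(C)=\Hom(F,\cC(-,C))$, and $F$ is \emph{reflexive} if $F\to F^{**}$ is invertible.

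If $M\in\cC$ and $\La=\End_\cC(M)$, we put $\Phi X=\Hom_\La(\cC(M,-),X)\in\Mod\cC$ for $X\in\Mod\La$. Then
\begin{equation}\label{adj}
\Hom(F,\Phi X)\simeq\Hom_\La(F(M),X)\qquad\text{and}\qquad(\Phi X)(M)=X.
\end{equation}
Hence $\Phi$ is fully faithful, left exact, and preserves injectives. Moreover, a subfunctor of $\Phi X$ which vanishes at $M$ is zero.

\section{The category of reflexive modules}
\subsection{The maximum exact structure}
We follow \cite{Bu} for exact categories. Our argument also applies to the category $\Refl\La$ of all modules $M$ with $\sigma_M$ bijective.

\begin{Thm}\label{max}
Let $\mathcal{R}=\refl\La$ for a coherent ring $\La$, or let $\mathcal{R}=\Refl\La$ for any ring $\La$. Let $\cS$ be the class of sequences $L\xrightarrow{f}M\xrightarrow{g}N$ in $\mathcal{R}$ such that $0\to L\to M\to N$ is exact and
\[ \sgrade\Coker g\geq2,\qquad\sgrade\Coker f^*\geq2. \]
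Then $\cS$ is an exact structure on $\mathcal{R}$, and it contains every other one.
\end{Thm}

We begin with remarks valid in $\refl\La$ and $\Refl\La$ over any ring. These categories contain $\La$, so the kernels and pull-backs which exist in them agree with those of $\Mod\La$. Using the duality $(-)^*$ we obtain (a) and (b) below.
\begin{itemize}
\item[(a)] $g\colon M\to N$ is a cokernel of $f\colon L\to M$ if and only if $0\to N^*\to M^*\to L^*$ is exact.
\item[(b)] $g$ is an epimorphism if and only if $(\Coker g)^*=0$.
\item[(c)] If $L\to M\xrightarrow{g}N$ is an exact sequence of arbitrary modules with $\grade\Coker g\geq2$, then $0\to N^*\to M^*\to L^*$ is exact. Indeed, $N^*\to(\im g)^*$ is bijective.
\end{itemize}

\begin{Lem}\label{stable}
Let $g\colon M\to N$ be a morphism in $\refl\La$ or $\Refl\La$ all of whose pull-backs exist, and let $n\in\{1,2\}$. These pull-backs are all $n$-epimorphisms if and only if $\sgrade\Coker g\geq n$.
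\end{Lem}
\begin{proof}
Pulling back along $0\to N$ shows that $\Ker g$ belongs to the category. Let $g'$ be the pull-back along $N'\to N$. Then $\Ker g'\simeq\Ker g$, and $\Coker g'$ is the image of $N'\to\Coker g$. So the `if' part follows from (a), (b) and (c).

Conversely, each cyclic submodule $Y$ of $\Coker g$ is $\Coker g'$ for the pull-back $g'\colon M'\to\La$ along some map $\La\to N$. If $g'$ is an epimorphism, then $Y^*=0$. If $g'$ is a cokernel, then in addition every map $\im g'\to\La$ extends to $\La$, so $\Ext^1_\La(Y,\La)=0$. Now apply Lemma \ref{sgrade}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
By Lemma \ref{stable} for $\La$ and $\La^\op$, each conflation of each exact structure lies in $\cS$. By (a) and (c), the members of $\cS$ are kernel-cokernel pairs, and $(-)^*$ exchanges $\cS$ with the corresponding class for $\La^\op$. Split sequences lie in $\cS$. It therefore suffices to check the two axioms on deflations.

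\emph{Pull-backs.} Let $L\xrightarrow{f}M\xrightarrow{g}N$ be in $\cS$ and let $N'\to N$ be in $\mathcal{R}$. Form the module $M'=M\times_NN'$, with projection $p\colon M'\to M$. It is finitely presented if $\mathcal{R}=\refl\La$. There is an exact sequence
\[ 0\to L\xrightarrow{f'}M'\xrightarrow{g'}N',\qquad pf'=f. \]
Here $\Coker g'$ is a submodule of $\Coker g$, and $\Coker f'^*$ is a quotient of $\Coker f^*$. So both have strong grade at least $2$, and we only have to show that $M'$ is reflexive. Applying (c) twice, we see that
\[ 0\to L^{**}\to M'^{**}\to N'^{**} \]
is exact. The maps $\sigma_M^{-1}p^{**}$ and $\sigma_{N'}^{-1}g'^{**}$ define $r\colon M'^{**}\to M'$ with $r\sigma_{M'}=1$. Suppose $r(x)=0$. Then $g'^{**}(x)=0$, so $x=f'^{**}(y)$ for some $y$. Now $f^{**}(y)=p^{**}(x)=0$ gives $y=0$. Thus $r$ is injective and $\sigma_{M'}$ is bijective.

\emph{Compositions.} Let $L\xrightarrow{f}M\xrightarrow{g}N$ and $L_1\xrightarrow{f_1}N\xrightarrow{g_1}N_1$ be in $\cS$. Let $k\colon K\to M$ be the kernel of $g_1g$. Then $K=M\times_NL_1$, so we have a sequence $L\to K\to L_1$ in $\cS$ by the first step. In particular $L_1^*\to K^*\to L^*$ is exact. This gives the second of the exact sequences
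\[ \Coker g\to\Coker g_1g\to\Coker g_1,\qquad \Coker f_1^*\to\Coker k^*\to\Coker f^*. \]
Both middle terms have strong grade at least $2$ by Lemma \ref{sgrade}. Hence $K\to M\to N_1$ lies in $\cS$.
\end{proof}

\subsection{Four classes of additive categories}
\begin{Thm}\label{four}
Let $\La$ be an arbitrary ring and let $l,n\in\{1,2\}$.
\begin{enumerate}
\item $\refl\La$ satisfies $(\mathrm{P}_{2,n})$ if and only if $\La$ is coherent and satisfies the $(2,n)$-condition.
\item $\refl\La$ satisfies $(\mathrm{P}_{l,n})$ and its dual if and only if $\La$ is coherent and satisfies the two-sided $(l,n)$-condition.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) If $\refl\La$ has kernels and cokernels, then maps between finitely generated free modules have finitely generated kernels on either side, so $\La$ is coherent. If $\La$ is coherent with the $(2,n)$-condition, then Lemma \ref{21}(1) and (a) show that $\refl\La$ has kernels, and that $f$ has cokernel $(\Coker f)^{**}$. Hence, in proving either implication, we may assume that $\La$ is coherent and $\refl\La$ has kernels and cokernels.

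Let $g\colon M\to N$ be the cokernel in $\refl\La$ of a morphism $f$, and put $X=\Coker f$. By (a), the induced map $X\to N$ has bijective dual. It is therefore isomorphic to $\sigma_X$, and $\Coker g\simeq\Coker\sigma_X$. Every $X\in\md\La$ arises in this way from a projective presentation. The assertion follows from Lemma \ref{stable} and \eqref{ev}.

(2) For $l=2$, apply (1) to $\La$ and $\La^\op$. Let $l=1$. By (1), either side of the claimed equivalence implies that $\La$ is coherent with the two-sided $(2,1)$-condition, and that $\refl\La$ has kernels and cokernels. By (b), the modules $\Coker g$ with $g$ an epimorphism in $\refl\La$ are exactly the $T\in\md\La$ with $T^*=0$. Such a module equals $\Ker\sigma_T$. Conversely, every $\Ker\sigma_X$ with $X\in\md\La$ is such a module by Lemma \ref{21}(2). By Lemma \ref{stable} and \eqref{ev}, the property $(\mathrm{P}_{1,n})$ is thus equivalent to the $(1,n)$-condition. The same holds for $\La^\op$.
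\end{proof}

\subsection{Consequences and remarks}
\begin{Ex}
Let $R$ be a commutative Noetherian domain. Its field of fractions $I^0$ is flat, so $\refl R$ is always integral and semi-abelian. It is quasi-abelian only when $R$ satisfies $(S_2)$ and is Gorenstein in codimension one, by \cite[Proposition 2.8]{Ha}. Thus any other domain, such as $k[[t^3,t^4,t^5]]$, refutes Raikov's conjecture that semi-abelian categories are quasi-abelian. An algebraic counterexample made of projective modules over a tilted algebra was given by Rump \cite{Ru2}.

If $\dim R=1$, no nonzero module has strong grade at least $2$. By Theorem \ref{max}, the maximum exact structure then consists of the short exact sequences which stay exact under $(-)^*$.
\end{Ex}

\begin{Rem}
Let $\La$ be coherent, and let $\mathcal{A}\subset\md\La$ and $\mathcal{B}\subset\md\La^\op$ be Serre subcategories of modules of grade at least $2$. The proof of Theorem \ref{max} shows that the members of $\cS$ with $\Coker g\in\mathcal{A}$ and $\Coker f^*\in\mathcal{B}$ form an exact structure. So the construction in \cite[Theorem 5.1]{Ha} extends to all coherent rings.
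\end{Rem}

\section{Higher torsion-free modules}
The goal of this section is the following.

\begin{Thm}\label{range}
Let $m\geq2$ and $l,n\geq1$.
\begin{enumerate}
\item The $(l,n)$-condition is determined by $\tf_m$ if and only if $l\leq m$ and $n\leq2$.
\item The two-sided $(l,n)$-condition is determined by $\tf_m$ if and only if $l\leq2$ and $n\leq2$.
\end{enumerate}
Outside these ranges there are counterexamples among finite dimensional algebras over any field.
\end{Thm}

\subsection{Proof of Theorem \ref{range}, if part}
Let $\La$ be coherent, and let $\cC$ be a full additive subcategory of $\refl\La$ containing $\La$. We use \eqref{adj} with $M=\La$, so that $\Phi X=\Hom_\La(-,X)|_\cC$. This functor commutes with filtered colimits and direct sums. Hence it preserves projectives and flat objects.

\begin{Lem}\label{inj}
Let $C\in\cC$ and $i\in\{0,1\}$. Then $C$ is the kernel of a map $(I^0)^a\to(I^1)^a\oplus(I^0)^b$. Moreover $I^i(C)\in\add\Phi(I^0\oplus I^i)$ and $I^i(\La)=\Phi I^i$.
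\end{Lem}
\begin{proof}
Dualizing a presentation of $C^*$ gives an exact sequence $0\to C\to\La^a\to\La^b$. Extend the last map to $(I^0)^a\to(I^0)^b$, and combine it with $(I^0)^a\to(I^1)^a$. This proves the first claim, and applying $\Phi$ gives the second. A nonzero subfunctor of $\Phi I^i$ is nonzero at $\La$. So $G\subset\Phi I^i$ is essential whenever $G(\La)\subset I^i$ is, and $0\to\Phi\La\to\Phi I^0\to\Phi I^1$ is minimal.
\end{proof}

\begin{Prop}\label{transfer}
Suppose that $\cC\subset\tf_m\La$ with $m\geq2$, and let $l\leq m$ and $n\leq2$. Then the ring $\La$ satisfies the $(l,n)$-condition if and only if the category $\cC$ does.
\end{Prop}
\begin{proof}
By Lemma \ref{inj}, it suffices to show that $\fld I<l$ if and only if $\fld\Phi I<l$, for each injective module $I$. Take a projective resolution $P_\bullet$ of $I$ with syzygies $\Om^jI$. For $C\in\cC$ and any module $W$, the quotient $\sHom_\La(C,W)$ of $\Hom_\La(C,W)$ by the maps factoring through projectives is $\Tor_1^\La(W,\Tr C)$ \cite{AB}. So \eqref{tor} gives
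\begin{equation}\label{vanish}
\sHom_\La(C,\Om^jI)\simeq\Hom_\La(\Ext^{j+1}_{\La^\op}(\Tr C,\La),I)=0\qquad(0\leq j<m).
\end{equation}
Hence $0\to\Phi\Om^{j+1}I\to\Phi P_j\to\Phi\Om^jI\to0$ is exact for $j<m$. It remains to show that $W=\Om^{l-1}I$ is flat if $\Phi W$ is flat.

If $\Phi W$ is flat, evaluation at $\La$ exhibits $W$ as a filtered colimit of objects of $\cC$. Any map from a finitely presented module to $W$ then factors through an object of $\cC$. By \eqref{vanish} it factors through a projective module. Thus $W$ is flat.
\end{proof}

Taking $\cC=\tf_m\La$ proves the `if' part of Theorem \ref{range}(1). For (2), note that $(-)^*$ identifies $(\tf_m\La)^\op$ with a full additive subcategory of $\tf_2\La^\op$ containing $\La$. So for $l,n\leq2$, the ring $\La^\op$ satisfies the $(l,n)$-condition if and only if $(\tf_m\La)^\op$ does.

\subsection{Proof of Theorem \ref{range}, only if part}
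All algebras and modules in this subsection are finite dimensional over a field. Recall that a reflexive module $X$ lies in $\tf_m\La$ if and only if $\Ext^i_{\La^\op}(X^*,\La)=0$ for $1\leq i\leq m-2$. We put $\tf_0\La=\md\La$.

\begin{Lem}\label{aus}
\begin{enumerate}
\item Let $0\to X\to M\to Y\to0$ be an exact sequence with exact dual, and let $M\in\tf_{j+1}\La$. If $Y\in\tf_j\La$, then $X\in\tf_{j+1}\La$. The converse holds if $M$ is projective.
\item If $m\geq2$, $\tf_m\La=\add M$ and $\Ga=\End_\La(M)$, then $\tf_m\Ga=\proj\Ga\simeq\tf_m\La$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The submodule $X$ of $M$ lies in $\tf_1\La$. The horseshoe lemma gives an exact sequence $0\to\Tr Y\to\Tr M\to\Tr X\to0$, and we apply $\Ext_{\La^\op}(-,\La)$.

(2) Let $Z\in\tf_m\Ga$. Dualizing a resolution of $\Tr Z$ gives an exact sequence $Q^{-2}\to\cdots\to Q^{m-1}$ of projectives with exact dual, such that $Z=\Ker(Q^0\to Q^1)$. Write $Q^\bullet=\Hom_\La(M,M^\bullet)$ with $M^i\in\add M$. Since $\La\in\add M$, the complex $M^\bullet$ and its dual are exact.

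Put $X^i=\Coker(M^{i-2}\to M^{i-1})$ for $0\leq i\leq m$. For $i<m$ the sequence $0\to X^i\to M^i\to X^{i+1}\to0$ and its dual are exact. By (1) and descending induction, $X^i\in\tf_{m-i}\La$. So $X^0\in\add M$, and $Z=\Hom_\La(M,X^0)$ is projective.
\end{proof}

Below, $P_i$ denotes the projective cover of a simple module $S_i$.

\subsubsection*{A radical square zero algebra}
Fix $N>\max\{l,m\}$. Let $\La$ be the algebra with radical square zero whose quiver is
\[ u\to1,\qquad v\to1,\qquad 1\to2\to\cdots\to N. \]
Thus $\rad P_u=\rad P_v=S_1$, $\rad P_i=S_{i+1}$ for $i<N$, and $P_N=S_N$. The indecomposable injectives are $P_1,\dots,P_{N-1}$, $S_u$, $S_v$, and the injective hull $J$ of $S_1$. Each of the last three has syzygy $S_1$. Hence $\pd J=N$. As $J$ is a summand of $I^0$, \emph{the algebra $\La$ fails the $(l,1)$-condition}.

The minimal projective presentations of the injectives involve only $P_u,P_v,P_1,\dots,P_{N-1}$. These have injective dimension at most $1$, since $J/P_u=S_v$ and $J/P_v=S_u$. Taking linear duals, we see that \emph{$\La^\op$ satisfies the $(2,2)$-condition}. By Theorem \ref{four}(1), $\refl\La^\op$ has cokernels, so $\refl\La$ is closed under kernels.

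The non-projective indecomposables in $\tf_1\La$ are $S_1,\dots,S_{N-1}$. The exact sequences
\begin{equation}\label{chain}
0\to S_1\to P_u\oplus P_v\to J\to0,\qquad 0\to S_i\to P_{i-1}\to S_{i-1}\to0\quad(2\leq i<N)
\end{equation}
have exact duals. By Lemma \ref{aus}(1), for $1\leq i<N$ we have $S_i\in\tf_j\La$ if and only if $j\leq i$.

\subsubsection*{Case 1: $l>m$}
We have $\tf_m\La=\add M$ for $M=\La\oplus S_m\oplus\cdots\oplus S_{N-1}$. Put $\Ga=\End_\La(M)$, so that $\tf_m\Ga\simeq\tf_m\La$. We claim that $\gd\Ga\leq m$.

A second syzygy over $\Ga$ has the form $\Hom_\La(M,K)$, where $K$ is the kernel of a map in $\add M$. Since $K$ is reflexive, it is a sum of objects of $\add M$ and of modules $S_t$ with $2\leq t<m$. The exact sequence
\[ 0\to S_m\to P_{m-1}\to\cdots\to P_t\to S_t\to0 \]
stays exact under $\Hom_\La(M,-)$, because $\Hom_\La(S_j,S_i)=0$ for $j\geq m>i$. So $\Hom_\La(M,K)$ has projective dimension at most $m-2$, proving the claim. Therefore, for every $n$, the algebra $\Ga$ satisfies the two-sided $(l,n)$-condition while $\La$ fails the $(l,n)$-condition.

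\subsubsection*{Case 2: the two-sided condition for $l\geq3$ and $n\leq2$}
Since $\refl\La$ has finitely many indecomposables, $\tf_m\La^\op=\add L^*$ for some $L\in\refl\La$. By \eqref{chain} we have $\Ext^i_\La(S_2,\La)=\Ext^1_\La(S_{i+1},\La)=0$ for $1\leq i\leq m-2$, so $S_2\in\add L$. Put $\Delta=\End_\La(L)$. Then $\tf_m\Delta^\op\simeq\tf_m\La^\op$ by Lemma \ref{aus}(2), and $\Delta^\op$ satisfies the $(2,2)$-condition by Proposition \ref{transfer}.

Let $I$ be an injective $\La$-module. Its minimal second syzygy lies in $\add S_2\subset\add L$. By \eqref{vanish} for $\add L\subset\tf_2\La$, the injective $\Delta$-module $\Hom_\La(L,I)$ has projective dimension at most $2$. Applying $\Hom_\La(L,-)$ to an injective copresentation of $L$ shows that $\Delta$ satisfies the $(3,2)$-condition. Hence $\Delta^\op$ satisfies the two-sided $(l,n)$-condition, and $\La^\op$ does not.

\subsubsection*{Case 3: $l\leq m$ and $n\geq3$}
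Here we use a different algebra. Put $r=\max\{m,n\}$. Let $\Si$ be the self-injective Nakayama algebra with simple modules $S_i$ $(i\in\mathbb{Z}/3r)$ such that $P_i$ has composition factors $S_i,S_{i+1},S_{i+2}$ from the top. The minimal projective resolution $Q_\bullet$ of $S_0$ has terms $Q_{2t}=P_{3t}$ and $Q_{2t+1}=P_{3t+1}$. With $X=P_0/S_2$, it follows that
\[ \Ext^j_\Si(S_0,S_0)=0\quad(0<j<2r),\qquad \Ext^j_\Si(S_0,S_2\oplus X)=0\quad(j>0). \]
Put $A=\Si\oplus S_0$ and $\La=\End_\Si(A)$. Apply $\Hom_\Si(A,-)$ to an injective resolution of $A$, and $\Hom_\Si(-,A)$ to a projective resolution. As in \cite{Mu}, we see that $\La$ satisfies the two-sided $(1,n)$-condition.

The functor $\Hom_\Si(A,-)\colon\md\Si\to\refl\La$ is an equivalence \cite[Proposition 4.2]{Ha}. We claim that $\tf_m\La$ corresponds to
\[ \cC=\{Y\in\md\Si\mid\Ext^j_\Si(S_0,Y)=0\text{ for }1\leq j\leq m-2\}; \]
compare \cite[2.6.2]{Iy3}. Indeed, let $0\to Y\to A^0\to A^1\to\cdots$ be the exact sequence obtained from successive left $(\add A)$-approximations. Then $\Hom_\Si(A^\bullet,A)$ is a projective resolution of $\Hom_\Si(A,Y)^*=\Hom_\Si(Y,A)$. For $1\leq j\leq m-2$, dimension shifting gives
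\[ \Ext^j_{\La^\op}(\Hom_\Si(A,Y)^*,\La)=H^j\Hom_\Si(A,A^\bullet)\simeq\Ext^j_\Si(A,Y), \]
which proves the claim.

Write $\cC=\add B$ and $\Ga=\End_\Si(B)$. Then $\Si,S_0,S_2,X\in\add B$, and $\tf_m\Ga\simeq\tf_m\La$ by Lemma \ref{aus}(2). It suffices to show that $\Ga$ fails the $(m,3)$-condition. By the definition of $\cC$, the complex
\[ 0\to\Hom_\Si(S_0,B)\to\Hom_\Si(Q_0,B)\to\cdots\to\Hom_\Si(Q_{m-1},B) \]
is a projective resolution of a left $\Ga$-module $F$. It gives $\Ext^m_{\Ga^\op}(F,\Ga)\simeq\sHom_\Si(B,S_0)$. We shall find a nonzero submodule of projective dimension at most $2$. Such a submodule has grade at most $2$, as required.

If $Y$ and $\Om Y$ lie in $\cC$, then applying $\Hom_\Si(B,-)$ to a projective cover of $Y$ shows that $\pd\sHom_\Si(B,Y)\leq2$. For $m=2$ we may take $Y=S_0$. Let $m\geq3$. The non-projective indecomposables with top $S_1$ are $S_1$ and $\rad P_0$. Neither lies in $\cC$, since $\Ext^1_\Si(S_0,-)$ is nonzero on both. So $\sHom_\Si(B,S_1)=0$, and the sequence $0\to S_1\to X\to S_0\to0$ gives an embedding
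\[ 0\neq\sHom_\Si(B,X)\hookrightarrow\sHom_\Si(B,S_0). \]
As $X$ and $\Om X=S_2$ lie in $\cC$, this is the desired submodule.

\medskip
Cases 1 and 3 prove the `only if' part of (1). In both, one algebra satisfies the two-sided condition, so together with Case 2 they also prove that of (2). \qed

\section{Morita theorem}
\subsection{Statements}
Let $\cC$ be an essentially small additive category.

\begin{Def}\label{gen}
\begin{enumerate}
\item A morphism $g$ in $\cC$ is a \emph{cover} if $\sgrade\Coker\cC(-,g)\geq2$.
\item An object $M$ is a \emph{generator} if each $C\in\cC$ has a cover $M^b\to C$ for some $b\geq0$. It is a \emph{generator-cogenerator} if it is a generator of both $\cC$ and $\cC^\op$.
\item $\cC$ \emph{has reflexive kernels} if every morphism $f$ for which the functor $\Ker\cC(-,f)$ is reflexive has a kernel.
\end{enumerate}
\end{Def}

\begin{Thm}\label{Morita}
Let $M\in\cC$ and suppose that $\La=\End_\cC(M)$ is coherent. Then $\cC(M,-)$ is an equivalence $\cC\to\refl\La$ if and only if $M$ is a generator-cogenerator and $\cC$ has reflexive kernels.
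\end{Thm}

A deflation $g$ in any exact structure is a cover. Indeed, a cyclic subfunctor of $\Coker\cC(-,g)$ is $\Coker\cC(-,g')$ for a pull-back $g'$ of $g$, and it has grade at least $2$ because $g'$ is the cokernel of its kernel. Also, a category with kernels has reflexive kernels. Thus Theorem \ref{Morita} contains the equivalence of \cite[Theorem 1.4]{Ha}.

The next consequence removes the $(2,2)$-condition from \cite[Theorem 6.3]{Ha}. For the role of trace ideals in equivalences of this type, compare \cite{Mu2}.

\begin{Cor}\label{refeq}
Let $\La$ and $\Ga$ be Noetherian rings. Then $\refl\La\simeq\refl\Ga$ if and only if $\Ga\simeq\End_\La(M)$ for some $M\in\refl\La$ whose trace ideal $\tau=\sum_{\varphi\in M^*}\varphi(M)$ satisfies
\begin{equation}\label{trace}
\Ext^i_\La(\La/\tau,\La)=0=\Ext^i_{\La^\op}(\La/\tau,\La)\qquad(i=0,1).
\end{equation}
Moreover, \eqref{trace} holds if and only if $M$ is a generator-cogenerator of $\refl\La$.
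\end{Cor}

\subsection{Proofs}
Put $H=\cC(M,-)$ and $H'=\cC(-,M)$, and let $\Phi$ be as in \eqref{adj}.

\begin{Lem}\label{ff}
If $M$ is a generator, then $H\colon\cC\to\Mod\La$ is fully faithful.
\end{Lem}
\begin{proof}
Let $F\in\Mod\cC$ with $F(M)=0$. The image of any morphism $\cC(-,C)\to F$ is a quotient of $\Coker\cC(-,g)$ for a cover $g\colon M^b\to C$. Hence $\sgrade F\geq2$ by Lemma \ref{sgrade}.

We must show that the unit $\eta\colon\cC(-,C)\to\Phi HC$ is invertible. Its kernel and cokernel vanish at $M$, so they have grade at least $2$. It follows that $\Ker\eta=0$ and that $\eta$ splits. Then $\Coker\eta$ is a subfunctor of $\Phi HC$ vanishing at $M$, so it is zero.
\end{proof}

\begin{Lem}\label{dual}
Suppose that $H$ and $H'$ are fully faithful.
\begin{enumerate}
\item $F^*(M)\simeq F(M)^*$ naturally in $F\in\Mod\cC$.
\item $\sigma_{HC}$ is bijective for every $C\in\cC$.
\item For a morphism $f$ in $\cC$ and $K=\Ker Hf$, the functor $\Ker\cC(-,f)$ is reflexive if and only if $\sigma_K$ is bijective.
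\end{enumerate}
\end{Lem}
\begin{proof}
We have $\cC(-,C)=\Phi HC$, so (1) follows from \eqref{adj}. Composition in $\cC$ gives isomorphisms $H'C\simeq(HC)^*$ and $HC\simeq(H'C)^*$, which proves (2).

For $G\in\Mod\cC^\op$, the adjunction \eqref{adj} for $\cC^\op$ yields
\[ G^*(C)\simeq\Hom_{\La^\op}(G(M),H'C)\simeq\Hom_{\La^\op}(G(M),(HC)^*)\simeq\Hom_\La(HC,G(M)^*). \]
That is, $G^*\simeq\Phi(G(M)^*)$. Together with (1) this gives $(\Phi K)^{**}\simeq\Phi(K^{**})$. The evaluation morphism of $\Phi K=\Ker\cC(-,f)$ has component $\sigma_K$ at $M$. Since $\Phi$ is fully faithful, it equals $\Phi\sigma_K$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Morita}]
Suppose that $M$ is a generator-cogenerator and $\cC$ has reflexive kernels. By Lemma \ref{ff} and its dual, $H$ and $H'$ are fully faithful.

Let $C\in\cC$, choose a cover $g\colon M^b\to C$, and put $U=\im\cC(-,g)$. The inclusion $U\subset\cC(-,C)$ induces an isomorphism of duals, so $(HC)^*\simeq U(M)^*$ by Lemma \ref{dual}(1). A cover in $\cC^\op$ is a monomorphism in $\cC$, so $HC$ embeds in some $\La^a$. Thus $U(M)$ is a finitely generated submodule of $\La^a$. By coherence, the modules $U(M)$, $(HC)^*$ and $(HC)^{**}$ are finitely presented. Hence $HC\in\refl\La$ by Lemma \ref{dual}(2).

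Any $K\in\refl\La$ is $\Ker Hf$ for some $f\colon M^a\to M^b$. By Lemma \ref{dual}(3), $f$ has a kernel $C$ in $\cC$, and then $HC\simeq K$. So $H$ is an equivalence.

Conversely, let $\cC=\refl\La$ and $M=\La$. By Lemma \ref{dual}(3) and coherence, $\cC$ has reflexive kernels. By Lemmas \ref{sgrade} and \ref{inj} and by \eqref{adj}, a functor $F$ has strong grade at least $2$ if and only if $F(\La)$ does. Therefore
\begin{equation}\label{cover}
g\text{ is a cover in }\refl\La\iff\sgrade\Coker g\geq2.
\end{equation}
In particular surjections are covers, and $\La$ is a generator. The same holds for $\La^\op$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{refeq}]
Equivalences preserve generator-cogenerators, so by Theorem \ref{Morita} it is enough to prove the last assertion. Since $M$ and $M^*$ have the same trace ideal, we only need to show that $M$ is a generator if and only if the right module $\La/\tau$ has grade at least $2$.

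If $g\colon M^b\to\La$ is a cover, then $\La/\tau$ is a quotient of $\Coker g$, and \eqref{cover} applies. Conversely, assume $\grade\La/\tau\geq2$. Each $\La/\tau$-module $Y$ fits into an exact sequence $0\to Y'\to F\to Y\to0$ with $F$ free over $\La/\tau$. This shows first that $Y^*=0$ for all such $Y$, and then that $\Ext^1_\La(Y,\La)\simeq Y'^*=0$. So all $\La/\tau$-modules have strong grade at least $2$. For $C\in\refl\La$, the finitely generated submodule $C\tau$ is the image of a map $M^b\to C$. This map is a cover by \eqref{cover}.
\end{proof}

\section{Artin algebras}
Let $\La$ be a basic Artin algebra with a complete set $e_1,\dots,e_s$ of primitive orthogonal idempotents. Let $e$ be the sum of those $e_i$ whose simple right module has grade at most $1$. Let $\varepsilon$ be the sum of those $e_i$ whose simple right module or simple left module has grade at most $1$. We put $\La_{\min}=\varepsilon\La\varepsilon$. We write $\Sub U$ for the category of modules which embed in a finite direct sum of copies of $U$.

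\begin{Thm}\label{artin}
Let $\La$ and $\Ga$ be basic Artin algebras.
\begin{enumerate}
\item We have $\refl\La\simeq\refl\La_{\min}$. Moreover, $\refl\La\simeq\refl\Ga$ if and only if $\La_{\min}\simeq\Ga_{\min}$ as rings.
\item Suppose that $\La$ satisfies the two-sided $(2,2)$-condition, and put $\Si=e\La e$. Then $X\mapsto Xe$ is an equivalence from $\refl\La$ to $\Sub(\La e)$, and the latter is a torsion-free class in $\md\Si$.
\end{enumerate}
\end{Thm}

Part (2) provides the algebra $\Si$ asked for in \cite[Question 4.6]{Ha}. It is close to Iyama's description of algebras with two-sided Auslander-type conditions by cotilting modules; see \cite{Iy2} and \cite[Section 4]{Iy3}.

\begin{proof}
By Lemma \ref{sgrade}, a module $X\in\md\La$ has strong grade at least $2$ if and only if its composition factors do, that is, $Xe=0$.

(1) By this remark for $\La$ and $\La^\op$, and by the proof of Corollary \ref{refeq}, a module $M\in\refl\La$ is a generator-cogenerator if and only if $\varepsilon$ lies in its trace ideal. This means that $\varepsilon\La\in\add M$. So $\varepsilon\La$ is, up to isomorphism, the only generator-cogenerator which is a summand of all the others. It is therefore preserved by equivalences, and both claims follow from Theorem \ref{Morita}.

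(2) The functor $(-)e$ has the right adjoint $R=\Hom_\Si(\La e,-)$, and $(RY)e\simeq Y$. The injectives $I^0$ and $I^1$ lie in the image of $R$, since their socles consist of simple modules of grade at most $1$. By Lemma \ref{inj}, the unit $L\to R(Le)$ is then bijective for all $L\in\refl\La$. So $(-)e\colon\refl\La\to\Sub(\La e)$ is fully faithful.

For a submodule $Y\subset(\La e)^a$, put $X=Y\La\subset\La^a$. Then $Xe=Y$, the map $\sigma_X$ is injective, and $(\Coker\sigma_X)e=0$ by \eqref{ev}. Thus $Y\simeq X^{**}e$, and $X^{**}\in\refl\La$ by Lemma \ref{21}(1). This proves the equivalence.

It remains to show that $\Sub(\La e)$ is closed under extensions. Let $0\to Le\to Y\to Ne\to0$ be exact with $L,N\in\refl\La$. Applying $R$ gives an exact sequence $0\to L\to RY\to N$. The module $T=\Ker\sigma_{RY}$ has zero dual by Lemma \ref{21}(2), so it has no nonzero map to $N$ or to $L$. Hence $T=0$. Thus $RY$ embeds in some $\La^a$, and $Y\simeq(RY)e$ lies in $\Sub(\La e)$.
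\end{proof}

\begin{thebibliography}{BHMPT}
\bibitem[AB]{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).
\bibitem[AR]{AR} M. Auslander and I. Reiten, \emph{Syzygy modules for Noetherian rings}, J. Algebra 183 (1996), 167--185.
\bibitem[AL]{AL} T. Avery and T. Leinster, \emph{Isbell conjugacy and the reflexive completion}, arXiv:2102.08290.
\bibitem[BHMPT]{BHMPT} F. Bauwens, N. Hanihara, R. Marczinzik, M. Plogmann and J. Thomm, \emph{Spherical modules and the Auslander--Gorenstein condition for Auslander--Yoneda algebras}, arXiv:2606.10901.
\bibitem[Bu]{Bu} T. B\"uhler, \emph{Exact categories}, Expo. Math. 28 (2010), 1--69.
\bibitem[Cr]{Cr} S. Crivei, \emph{Maximal exact structures on additive categories revisited}, Math. Nachr. 285 (2012), 440--446.
\bibitem[En]{En} H. Enomoto, \emph{Classifications of exact structures and Cohen--Macaulay-finite algebras}, Adv. Math. 335 (2018), 838--877.
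\bibitem[Ha]{Ha} N. Hanihara, \emph{Reflexive modules and Auslander-type conditions}, arXiv:2412.19625.
\bibitem[Is]{Is} J. R. Isbell, \emph{Adequate subcategories}, Illinois J. Math. 4 (1960), 541--552.
\bibitem[Iy1]{Iy1} O. Iyama, \emph{$\tau$-categories III: Auslander orders and Auslander--Reiten quivers}, Algebr. Represent. Theory 8 (2005), 601--619.
\bibitem[Iy2]{Iy2} O. Iyama, \emph{The relationship between homological properties and representation theoretic realization of Artin algebras}, Trans. Amer. Math. Soc. 357 (2005), 709--734.
\bibitem[Iy3]{Iy3} O. Iyama, \emph{Auslander correspondence}, Adv. Math. 210 (2007), 51--82.
\bibitem[KW]{KW} Y. Kopylov and S.-A. Wegner, \emph{On the notion of a semi-abelian category in the sense of Palamodov}, arXiv:1406.6804.
\bibitem[M1]{Mu} B. J. M\"uller, \emph{The classification of algebras by dominant dimension}, Canad. J. Math. 20 (1968), 398--409.
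\bibitem[M2]{Mu2} B. J. M\"uller, \emph{The quotient category of a Morita context}, J. Algebra 28 (1974), 389--407.
\bibitem[Ot]{Ot} Y. Otake, \emph{Auslander-type grade conditions and subcategories related to syzygy modules}, arXiv:2611.00913.
\bibitem[R1]{Ru1} W. Rump, \emph{Almost abelian categories}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 42 (2001), 163--225.
\bibitem[R2]{Ru2} W. Rump, \emph{A counterexample to Raikov's conjecture}, Bull. Lond. Math. Soc. 40 (2008), 985--994.
\bibitem[R3]{Ru3} W. Rump, \emph{On the maximal exact structure of an additive category}, Fund. Math. 214 (2011), 77--87.
\bibitem[SW]{SW} D. Sieg and S.-A. Wegner, \emph{Maximal exact structures on additive categories}, Math. Nachr. 284 (2011), 2093--2100.
\end{thebibliography}
\end{document}
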